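\documentclass[reqno]{amsart}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{de}{Definition}[section]
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{thm}[de]{Theorem}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}
\newtheorem{ex}[de]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tOm}{\widetilde{\Omega}}

\title{Exterior bundles beyond filtered diffeological spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christensen and Wu constructed a bundle $T^kX$ that represents the $k$-forms on a
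diffeological space $X$, and proved that it is the $k$th exterior power of the
tangent bundle when $X$ is filtered. We give a necessary and sufficient condition
for this conclusion on a class of spaces containing all filtered spaces and all
homogeneous spaces. For an arbitrary homogeneous space, we determine the kernel of
the comparison map by a theorem of Milnor--Moore type. It vanishes for quotients of
locally convex Lie groups by arbitrary subgroups, but for a diffeological vector
space it can first appear in any degree $k\geq 2$. We also answer negatively the
question of whether Iglesias-Zemmour's bundle of $k$-forms always has the subset
diffeology from $(T^kX)^*$, and determine the orbifolds for which it does.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A differential form on a manifold can be regarded as a compatible family of forms on
parametrizations, or as an alternating function of tangent vectors. Both descriptions
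make sense for a diffeological space $X$. The first gives the usual space
$\Omega^k(X)$. The second gives the space $\tOm^k(X)$ of sections of $(\Ext^k TX)^*$,
where $TX$ is the internal tangent bundle. This paper is about when they agree.

In~\cite{CW}, Christensen and Wu compare them using the colimit $T^kX$ of the bundles
$\Ext^k TU$ over the plots $U\to X$. They construct natural maps
\[
  i:\Lambda^kX\longrightarrow (T^kX)^*,\qquad
  \rho:T^kX\longrightarrow \Ext^k TX,\qquad
  \phi:\tOm^k(X)\longrightarrow\Omega^k(X),
\]
where $\Lambda^kX$ is Iglesias-Zemmour's bundle of values of $k$-forms~\cite{I} and
$\phi$ is induced by $\rho$. Their main theorem says that $i$ induces an isomorphism
on sections, and that $\rho$ is an isomorphism if $k\leq 1$ or $X$ is filtered. They
leave open whether the injection $i$ is always an induction.

Another sufficient condition is due to Blohmann, who observed that plotwise and
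multilinear forms agree under his axiom (E1) for elastic
spaces~\cite[Section~1.2]{B}; see also~\cite{B2}. He announced that mapping spaces
between manifolds are elastic, and Miyamoto~\cite{M} proved elasticity for convenient
manifolds and for certain quotient groups. An earlier comparison, for a different
notion of tangent vector, is due to Torre~\cite{T}.

We look for conditions that are also necessary. A \textbf{$k$-cube} at $x\in X$ is a
germ of a plot $P:(\R^k,0)\to(X,x)$. Its \textbf{edges} are its restrictions to the
coordinate axes, and its \textbf{class} is $[P]=P_*(e_1\wedge\dots\wedge e_k)\in T^k_xX$.
We call $X$ \textbf{fillable} if any two deformations of a plot extend to a joint
deformation (Definition~\ref{de:fill}). Filtered spaces and homogeneous spaces are
fillable, and fillable spaces are weakly filtered.

\begin{thmintro}\label{th:A}
Let $X$ be weakly filtered and let $k\geq1$. Then $\rho:T^kX\to\Ext^kTX$ is bijective
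if and only if any two $k$-cubes with the same edges have the same class.

If $X$ is fillable, then this condition is necessary and sufficient for $\rho$ to be
an isomorphism. Whether or not it holds, $\phi$ is then an induction, and its image
consists of the forms whose value on a $k$-cube depends only on the edges.
\end{thmintro}

For homogeneous spaces we can say much more. Call a cube \textbf{spherical} if it is
constant on every coordinate hyperplane. For a graded vector space $\fp$, write
$S(\fp)$ for the free graded-commutative algebra on $\fp$, with the coproduct for
which $\fp$ is primitive.

\begin{thmintro}\label{th:B}
Let $G$ be any diffeological group, $H$ any subgroup, and $o$ the base point of
$X=G/H$. Let $\fp_k\subseteq T^k_oX$ be the span of the classes of spherical
$k$-cubes, and let $\fp=\bigoplus_{k\geq1}\fp_k$. There is an isomorphism of graded
coalgebras
\[
  S(\fp)\cong\bigoplus_{k\geq0}T^k_oX
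\]
under which $\rho$ is the projection onto $S(\fp_1)=\Ext T_oX$. Moreover, for each $n$:
\begin{enumerate}
\item $\rho$ is an isomorphism in all degrees $\leq n$ if and only if
  $\fp_2=\dots=\fp_n=0$;
\item $\phi$ is an isomorphism in all degrees $\leq n$ if and only if, for
  $2\leq k\leq n$, the pullback of every $k$-form along every spherical $k$-cube at
  $o$ vanishes at the origin.
\end{enumerate}
\end{thmintro}

This is an infinitesimal analogue of the theorem of Milnor and
Moore~\cite[Appendix]{MM} which describes the rational homology of an $H$-space in
terms of its spherical classes, and the algebraic part of our proof follows the
classical pattern. The next result shows that the criteria can be verified in
practice, and that no degree can be omitted from them.

\begin{thmintro}\label{th:C}
The map $\rho$ is an isomorphism in every degree for the following spaces:
\begin{enumerate}
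\item manifolds modelled on Hausdorff locally convex spaces, with no completeness
  assumption;
\item $C^\infty(Y,N)$, for any diffeological space $Y$ and any finite-dimensional
  manifold $N$;
\item $G/H$, for any diffeological group $G$ as in \textup{(1)} or \textup{(2)} and
  any subgroup $H$.
\end{enumerate}
On the other hand, for every $m\geq2$ there is a diffeological vector space for which
$\rho$ and $\phi$ are isomorphisms in the degrees $k<m$ and in no other degree.
\end{thmintro}

These vector spaces also show that a criterion for the elasticity of groups announced
in~\cite{B} needs an additional hypothesis; see Remark~\ref{rem:elastic}. Our last
result answers the question about $i$. Here orbifolds are not required to be Hausdorff.

\begin{thmintro}\label{th:D}
For an orbifold $X$, the map $i:\Lambda^kX\to(T^kX)^*$ is an induction if and only if
$x\mapsto\dim\Lambda^k_xX$ is locally constant. For every $k\geq1$, there is a
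filtered space for which $i$ is not an induction, and there is a Hausdorff orbifold
for which $i$ is a bijection but not an induction. For every diffeological group, $i$
is an isomorphism.
\end{thmintro}

In particular, a Hausdorff orbifold for which $i$ is an induction in degree one must
be a manifold.

We do not obtain a criterion for $\rho$ that covers all diffeological spaces.
Theorem~\ref{th:A} says nothing about spaces that are not weakly filtered, and for
weakly filtered spaces that are not fillable it decides only bijectivity.

\medskip

Section~\ref{se:background} collects the facts we need from~\cite{CW}.
Theorem~\ref{th:A} is proved in Section~\ref{se:cubes} and Theorem~\ref{th:B} in
Section~\ref{se:homogeneous}. Sections~\ref{se:spaces} and~\ref{se:free} contain the
two halves of Theorem~\ref{th:C}, and Section~\ref{se:i} contains the proof of
Theorem~\ref{th:D}.

\section{Background}\label{se:background}

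We use the terminology of~\cite{I}. Topological terms refer to the $D$-topology unless
stated otherwise. An induction is an injection whose domain has the subset diffeology,
and a subduction is a smooth map through which all plots lift locally. A bijective
subduction is a diffeomorphism.

\subsection{Exterior bundles}

We write $TX$ for $T^1X$, which is denoted $T^{\mathrm{dvs}}X$ in~\cite{CW}. Bundles are
diffeological vector pseudo-bundles, and need not be locally trivial. The following
descriptions are from~\cite[Sections~2.3, 3 and~4]{CW}.

\begin{enumerate}
\item[(B1)] The fibre $T^k_xX$ is the colimit of the vector spaces $\Ext^kT_0U$ over
  the category of pointed plots $p:(U,0)\to(X,x)$ and germs of pointed smooth maps
  over $X$. We write $p_*$ for the canonical maps. We have
  $\rho(p_*(u_1\wedge\dots\wedge u_k))=p_*u_1\wedge\dots\wedge p_*u_k$.
\item[(B2)] Let $q:V\to X$ be a plot. The plots of $T^kX$ over $q$ are the maps that
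  are locally finite sums of maps $p_*\circ\zeta$, where $p:U\to X$ is a plot and
  $\zeta:V\to\Ext^kTU$ is smooth and lies over a map $f$ with $p\circ f=q$. The plots
  of $\Ext^kTX$ over $q$ are locally finite sums of wedge products of plots of $TX$
  over $q$.
\item[(B3)] For a bundle $E\to X$, the fibres of $E^*$ consist of the smooth linear
  functionals on the fibres of $E$. A map $V\to E^*$ is a plot if it lies over a plot
  of $X$ and the evaluation map $V\times_XE\to\R$ is smooth. The sections of $E^*$
  are the smooth fibrewise linear maps $E\to\R$, with the functional diffeology.
\item[(B4)] The formula $\omega(p_*\zeta)=(p^*\omega)(\zeta)$ identifies the
  diffeological vector space $\Omega^k(X)$ with the sections of $(T^kX)^*$. The map
  $\phi$ is then composition with $\rho$.
\item[(B5)] The space $\Lambda^kX$ is the quotient of $X\times\Omega^k(X)$ that
  identifies $(x,\omega)$ and $(x,\omega')$ when $\omega$ and $\omega'$ agree on
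  $T^k_xX$. The smooth injection $i$ sends the class of $(x,\omega)$ to
  $\omega|_{T^k_xX}$.
\end{enumerate}

\subsection{Some classes of spaces}

Following~\cite{CW2}, $X$ is \textbf{weakly filtered} if any finitely many pointed
plots at a point factor, as germs, through a single pointed plot. It is
\textbf{filtered} if every finite diagram in each of the categories in (B1) has a
cocone.

A \textbf{homogeneous space} is a quotient $G/H$ of a diffeological group by a
subgroup, with the quotient diffeology. We write $\pi:G\to G/H$ for the projection and
$o=\pi(e)$. A germ of a plot at $o$ lifts to a germ at $e$, since any lift can be
multiplied on the right by an element of $H$.

The \textbf{free diffeological vector space} $F(Y)$ on a diffeological space $Y$ has a
basis $\{\delta_y\}_{y\in Y}$. Its plots are locally the finite sums
$u\mapsto\sum_l a_l(u)\delta_{p_l(u)}$, with $a_l$ smooth functions and $p_l$ plots of
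$Y$; see~\cite{W} and~\cite[Section~3.2]{CW}.

\section{Cubes and their edges}\label{se:cubes}

In this section we describe the kernel of $\rho$ and give a condition for $\rho$ to be
a subduction. Equalities between cubes are always equalities of germs.

For a $k$-cube $P$ and $I\subseteq\{1,\dots,k\}$, the \textbf{face} $P_I$ is the
restriction of $P$ to the coordinate subspace $\R^I$. We write $P_j$ for the edge
$P_{\{j\}}$. By (B1), the classes of $k$-cubes span $T^k_xX$, and
\begin{equation}\label{eq:rho}
  \rho[P]=[P_1]\wedge\dots\wedge[P_k].
\end{equation}
If $p$ is a plot and $f$ is smooth, then $[p\circ f]$ depends on $f$ only through
$f(0)$ and $Df(0)$, and it is zero when $Df(0)$ has rank less than $k$. We use this
repeatedly.

\begin{de}\label{de:fill}
Let $q$ be the germ at $v_0$ of a plot $V\to X$. A \textbf{$k$-cube along $q$} is a
germ at $(v_0,0)\in V\times\R^k$ of a plot $P$ such that $P(v,0)=q(v)$. The space $X$
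is \textbf{fillable} if, for any $a$-cube $P$ and any $b$-cube $Q$ along the same germ
$q$, there is an $(a+b)$-cube $R$ along $q$ with
\[
  R(v,s,0)=P(v,s)\qquad\text{and}\qquad R(v,0,t)=Q(v,t).
\]
\end{de}

Taking $V$ to be a point shows that a fillable space is weakly filtered.

\begin{prop}\label{prop:fillable}
Filtered spaces and homogeneous spaces are fillable. In a filtered space, cubes with
the same edges have the same class.
\end{prop}

\begin{proof}
Let $X$ be filtered. A cocone on the diagram $P\leftarrow q\to Q$ gives a plot $p$ and
germs $f,g$ with $P=p\circ f$, $Q=p\circ g$ and $f(v,0)=g(v,0)$. Take
$R(v,s,t)=p(f(v,s)+g(v,t)-f(v,0))$. If $P$ and $P'$ are cubes with the same edges, a
cocone on the diagram formed by $P$, $P'$ and their edges gives $P=p\circ f$ and
$P'=p\circ f'$, where $f$ and $f'$ agree on the axes. Then $Df(0)=Df'(0)$, so
$[P]=[P']$.

If $X=G/H$, lift $P$ to a germ $\tilde P$ in $G$ and take
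$R(v,s,t)=\tilde P(v,s)\tilde P(v,0)^{-1}\cdot Q(v,t)$.
\end{proof}

Thus the filtered case of the theorem of Christensen and Wu is a special case of the
following result.

\begin{thm}\label{thm:edges}
Let $X$ be weakly filtered and let $k\geq1$.
\begin{enumerate}
\item For each $x$, the map $\rho:T^k_xX\to\Ext^kT_xX$ is onto, and its kernel is the
  span $K$ of the differences $[P]-[P']$ of $k$-cubes with the same edges.
\item If $X$ is fillable, then $\rho:T^kX\to\Ext^kTX$ is a subduction, and $\phi$ is
  an induction whose image consists of the forms that vanish on $\ker\rho$.
\end{enumerate}
\end{thm}

Surjectivity in (1) is noted in~\cite[Remark~4.5]{CW}.

\begin{proof}
(1) Let $p_j:(U_j,0)\to(X,x)$ be pointed plots, for $1\leq j\leq k$. Write
$p_j=p\circ f_j$ for a single pointed plot $p$. Then
$R(u_1,\dots,u_k)=p(\sum_jf_j(u_j))$ is a germ of a plot on $\prod_jU_j$ that
restricts to $p_j$ on the $j$th factor. In particular, any $k$ curves
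$c_1,\dots,c_k$ at $x$ are the edges of a cube $P$. By~\eqref{eq:rho}, $\rho$ is onto
and $K\subseteq\ker\rho$.

The element $\mu(c_1,\dots,c_k):=[P]+K$ of $T^k_xX/K$ is independent of the choice of
$P$. It is skew-symmetric in the $c_j$, as one sees by permuting the coordinates of
$P$. For $p_j$ and $R$ as above, consider the multilinear map
\[
  T_0U_1\times\dots\times T_0U_k\longrightarrow T^k_xX/K,\qquad
  (w_1,\dots,w_k)\longmapsto R_*(w_1\wedge\dots\wedge w_k)+K.
\]
If $\gamma_j$ is a pointed curve in $U_j$ with velocity $w_j$, then
$R\circ(\gamma_1\times\dots\times\gamma_k)$ is a cube with edges $p_j\circ\gamma_j$.
So the value of this map is $\mu(p_1\circ\gamma_1,\dots,p_k\circ\gamma_k)$. It follows
that the map is independent of $R$ and compatible with morphisms of pointed plots in
each variable. Passing to the colimit in each variable, we get a skew-symmetric
multilinear map on $(T_xX)^k$, and hence a linear map $\sigma:\Ext^kT_xX\to T^k_xX/K$.
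By construction, $\sigma\rho[P]=[P]+K$ for every cube $P$. Therefore
$\ker\rho\subseteq K$.

(2) If $P$ is a $k$-cube along $q$, then $v\mapsto[P(v,\cdot)]$ is a germ of a plot of
$T^kX$. Conversely, expand the map $\zeta$ in (B2) in the standard basis and use the
cubes $p(f(v)+\sum_js_je_{i_j})$. This shows that every plot of $T^kX$ over $q$ is
locally a linear combination, with smooth coefficients, of plots coming from cubes
along $q$.

Applying this in degree one, we see that a plot of $\Ext^kTX$ over $q$ is locally a
smooth linear combination of maps
$v\mapsto[c_1(v,\cdot)]\wedge\dots\wedge[c_k(v,\cdot)]$, where the $c_j$ are $1$-cubes
along $q$. Using fillability $k-1$ times, we find a $k$-cube $P$ along $q$ with edges
$c_j$, and $v\mapsto[P(v,\cdot)]$ lifts this map through $\rho$. So $\rho$ is a
subduction.

Consequently, a form that vanishes on $\ker\rho$ descends to a smooth fibrewise linear
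map on $\Ext^kTX$. Since $1_V\times\rho$ is also a subduction, the same is true for
smooth families of forms parametrized by a domain $V$. By (B3) and (B4), this is the
claim about $\phi$.
\end{proof}

Theorem~\ref{th:A} follows immediately.

\begin{ex}
Fillability cannot be dropped from part (2). The space $X=\R^2/\{\pm1\}$ is weakly
filtered, and $dx\wedge dy$ descends to a form $\omega$ on
it~\cite[Example~4.6]{CW}. The smooth curves $(e^{-1/v^2},0)$ and
$(\operatorname{sgn}(v)e^{-1/v^2},0)$ project to the same plot of $X$. Let $\xi_1$ be
the image in $TX$ of $e_1$ along the first curve, and $\xi_2$ the image of $e_2$ along
the second. If $\xi$ lifts $\xi_1\wedge\xi_2$ through $\rho$, then
$\omega(\xi(v))=\operatorname{sgn}(v)$ for $v\neq0$. So $\xi$ is not smooth at $0$.
\end{ex}

\section{Homogeneous spaces}\label{se:homogeneous}

We now consider all degrees at once. Write $T^\bullet_xX=\bigoplus_{k\geq0}T^k_xX$,
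and write $1\in T^0_xX=\R$ for the class of the $0$-cube. Tensor products of graded
objects follow the Koszul sign rule.

\subsection{Coproducts and cross products}

Each $\Ext T_0U$ is a graded coalgebra in which $T_0U$ is primitive, and linear maps
induce maps of coalgebras. By (B1), $T^\bullet_xX$ is a graded coalgebra, naturally in
$(X,x)$. Its coproduct is
\[
  \Delta[P]=\sum_{I\sqcup J=\{1,\dots,k\}}\pm\,[P_I]\otimes[P_J],
\]
where the sign is that of the shuffle. The nonempty proper faces of a spherical cube
are constant, so its class is primitive.

The natural isomorphisms of coalgebras
$\Ext T_0U\otimes\Ext T_0U'\cong\Ext T_0(U\times U')$ induce, on passing to the colimit
in each variable, a map of coalgebras
\[
  \times:T^\bullet_xX\otimes T^\bullet_{x'}X'\longrightarrow
  T^\bullet_{(x,x')}(X\times X'),\qquad [P]\times[P']=[P\times P'].
\]
It is natural, associative and unital. A $k$-cube $(P^1,\dots,P^n)$ in a product is
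the composite of the diagonal $\R^k\to(\R^k)^n$ with $P^1\times\dots\times P^n$.
Expanding the image of $e_1\wedge\dots\wedge e_k$ under the diagonal gives
\begin{equation}\label{eq:cross}
  [(P^1,\dots,P^n)]=\sum_{J_1\sqcup\dots\sqcup J_n=\{1,\dots,k\}}
  \pm\,[P^1_{J_1}]\times\dots\times[P^n_{J_n}],
\end{equation}
again with shuffle signs.

\subsection{The algebra of a group}

Fix $X=G/H$, and put $A=T^\bullet_eG$ and $M=T^\bullet_oX$. Composing the cross product
with the multiplication of $G$ and with its action on $X$ makes $A$ an associative
algebra and $M$ an $A$-module. In both cases, $[P]\cdot[Q]$ is the class of the cube
$(s,t)\mapsto P(s)Q(t)$. The maps $A\otimes A\to A$ and $A\otimes M\to M$ are maps of
coalgebras. The map $\pi_*:A\to M$ sends $a$ to $a\cdot1$, and it is onto because
cubes lift.

Let $\fs\subseteq A$ be the span of the classes of spherical cubes of positive
dimension in $G$.

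\begin{lem}\label{lem:generate}
The subspace $\fs$ is closed under graded commutators and generates the algebra $A$.
\end{lem}

\begin{proof}
Let $h$ and $h'$ be spherical cubes of dimensions $a$ and $b$. The cube
$c(s,t)=h(s)h'(t)h(s)^{-1}h'(t)^{-1}$ is spherical; it is the analogue of the Samelson
product. We have $h(s)h'(t)=c(s,t)d(s,t)$, where $d(s,t)=h'(t)h(s)$.
Apply~\eqref{eq:cross} to $(c,d)$. Since the nonempty proper faces of $c$ have class
zero, we get
\[
  [h][h']=[c]+[d]=[c]+(-1)^{ab}[h'][h].
\]
This proves the first claim.

Now let $P$ be a $k$-cube at $e$. List the nonempty subsets of $\{1,\dots,k\}$ as
$I_1,\dots,I_n$, in order of nondecreasing size, and write $s_I$ for the projection of
$s\in\R^k$ to $\R^I$. Starting with $R^0=P$, define
\[
  h^l=R^{l-1}|_{\R^{I_l}},\qquad R^l(s)=h^l(s_{I_l})^{-1}R^{l-1}(s).
\]
We claim that $h^l$ is spherical and that $R^l=e$ on $\R^{I_1},\dots,\R^{I_l}$. Assume
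this for $l-1$. Every nonempty proper subset of $I_l$ occurs earlier in the list, so
$h^l$ is spherical. By definition, $R^l=e$ on $\R^{I_l}$. If $j<l$ and
$s\in\R^{I_j}$, then $I_l\not\subseteq I_j$, so $h^l(s_{I_l})=e$ and
$R^l(s)=R^{l-1}(s)=e$. This proves the claim.

In particular $R^n=e$, so $P(s)=h^1(s_{I_1})\cdots h^n(s_{I_n})$. Consider the face of
the cube $s\mapsto h^l(s_{I_l})$ indexed by a nonempty set $J$. If $J=I_l$, its class
is $[h^l]$. If $J\subsetneq I_l$, it is constant. If $J\not\subseteq I_l$, it factors
through a domain of dimension less than $|J|$. So its class is zero unless $J=I_l$.
By~\eqref{eq:cross}, $[P]$ is a signed sum of products of the classes $[h^l]$.
\end{proof}

\subsection{The structure theorem}

\begin{thm}\label{thm:structure}
We have $\fp=\pi_*\fs$, and this is the space of primitive elements of $M$. There is
an isomorphism of graded coalgebras $\Psi:S(\fp)\to M$ such that $\rho\circ\Psi$ is
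the algebra map $S(\fp)\to\Ext T_oX$ that is the identity on $\fp_1=T_oX$ and is zero
on $\fp_k$ for $k\geq2$.
\end{thm}

\begin{proof}
Put $\fp'=\pi_*\fs$. Choose a homogeneous basis of $\fp'$, totally ordered so that the
elements of degree one come first. Lift each basis element $z$ to a homogeneous
element $\tilde z\in\fs$. Complete these lifts to an ordered basis of $\fs$ by
appending a homogeneous basis of $\fs\cap\ker\pi_*$. By an \emph{ordered monomial} we
mean a product of basis elements in nondecreasing order, with no repeated factor of
odd degree. The ordered monomials form a basis of $S(\fp')$, and we define
\[
  \Psi:S(\fp')\longrightarrow M,\qquad
  \Psi(z_1\cdots z_r)=\tilde z_1\cdots\tilde z_r\cdot1 .
\]

We first show that $\Psi$ is onto. By Lemma~\ref{lem:generate}, $A$ is spanned by
products of basis elements of $\fs$. Modulo shorter products, we can interchange
adjacent factors up to sign. The square of an odd element is half of its graded
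commutator with itself, so it lies in $\fs$. By induction on length, $A$ is spanned by
ordered monomials. If an ordered monomial contains a basis element of
$\fs\cap\ker\pi_*$, then it ends with one, and so it annihilates $1\in M$. The
remaining ordered monomials therefore map onto a spanning set of $M=A\cdot1$.

Next, $\Psi$ is a map of coalgebras. Indeed, the $\tilde z_j$ are primitive, so
\[
  \Delta(\tilde z_1\cdots\tilde z_r\cdot1)
  =\sum_{I\sqcup J=\{1,\dots,r\}}\pm\,(\tilde z_I\cdot1)\otimes(\tilde z_J\cdot1).
\]
Here $\tilde z_I$ is the submonomial indexed by $I$, which is again ordered. The same
formula, with the same signs, holds in $S(\fp')$.

The primitive elements of $S(\fp')$ are exactly the elements of $\fp'$, because the
coproduct followed by the product multiplies a monomial of length $r$ by $2^r$.
Suppose that $w$ is a nonzero homogeneous element of $\ker\Psi$ of least degree. This
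degree is positive. The element $\Delta w-w\otimes1-1\otimes w$ involves only lower
degrees and is killed by $\Psi\otimes\Psi$, so it is zero. Hence $w\in\fp'$. But $\Psi$
is the inclusion on $\fp'$, a contradiction. So $\Psi$ is an isomorphism, and $\fp'$ is
the space of primitive elements of $M$. Since $\fp'\subseteq\fp$ and $\fp$ consists of
primitive elements, $\fp'=\fp$.

Finally, the edges of the cube $P(s)Q(t)$ in $X$ are those of $\pi\circ P$ followed by
those of $Q$. Thus $\rho(a\cdot y)=\rho(\pi_*a)\wedge\rho(y)$ for $a\in A$ and
$y\in M$, and so
\[
  \rho\Psi(z_1\cdots z_r)=\rho(z_1)\wedge\dots\wedge\rho(z_r).
\]
Every $1$-cube is spherical, so $\fp_1=T_oX$. For $k\geq2$, a spherical $k$-cube has
constant edges, so $\rho(\fp_k)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
It remains to prove (1) and (2). By Proposition~\ref{prop:fillable} and
Theorem~\ref{thm:edges}, $\rho$ is a subduction. Since $G$ acts transitively by
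diffeomorphisms, $\rho$ is an isomorphism in degree $k$ exactly when it is injective
on $T^k_oX$. Likewise, $\phi$ is an isomorphism in degree $k$ exactly when every
$k$-form vanishes on the kernel of $\rho$ in $T^k_oX$. Theorem~\ref{thm:structure} now
gives (1) and the ``only if'' part of (2).

For the converse, let $\omega\in\Omega^k(X)$ with $k\leq n$. By our choice of ordering,
the kernel of $\rho$ in $T^k_oX$ is spanned by elements $[P]\cdot z$, where
$z\in\fp_j$ with $2\leq j\leq k$ and $P$ is a $(k-j)$-cube at $e$. Fix $P$. For a plot
$p:U\to X$, pull $\omega$ back along $(s,u)\mapsto P(s)p(u)$, insert
$\partial_{s_1},\dots,\partial_{s_{k-j}}$ as the first arguments, and restrict to
$s=0$. These forms are compatible, so they define $\omega'\in\Omega^j(X)$. We have
$\omega([P]\cdot z)=\omega'(z)$, and this is zero by hypothesis.
\end{proof}

Since $\fp=\pi_*\fs$, we also obtain the following.

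\begin{cor}\label{cor:quotient}
If $\rho$ is an isomorphism in all degrees $\leq n$ for a diffeological group $G$,
then the same is true for $G/H$, for every subgroup $H$. \qed
\end{cor}

\section{Locally convex manifolds and mapping spaces}\label{se:spaces}

In this section we prove the positive half of Theorem~\ref{th:C}. Say that a
diffeological vector space has the \textbf{Hadamard property} if every cube $h$ that
vanishes on a coordinate hyperplane $s_j=0$ can be written as $h(s)=s_jg(s)$, with $g$
a germ of a plot.

\begin{prop}\label{prop:hadamard}
If $E$ has the Hadamard property, then $\rho$ is an isomorphism for $E$ in every degree.
\end{prop}

\begin{proof}
Let $h$ be a spherical $k$-cube at $0$, with $k\geq2$, and write $h=s_1g$. Since $h$
vanishes on $s_2=0$, we may replace $g(s)$ by $g(s)-g(s_1,0,s_3,\dots,s_k)$. Then $g$
vanishes on $s_2=0$, so $h=s_1s_2g'$ for a germ of a plot $g'$. Put $p(r,s)=rg'(s)$.
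The maps $s\mapsto(s_1s_2,s)$ and $s\mapsto(0,s)$ have the same derivative at $0$, and
their composites with $p$ are $h$ and the zero cube. So $[h]=0$, and
Theorem~\ref{th:B} applies.
\end{proof}

We give a Hausdorff locally convex space $E$ the diffeology whose plots are the maps
all of whose iterated partial derivatives exist in $E$ and are continuous for the
locally convex topology. See~\cite{ADM} for a comparison with other diffeologies on $E$.

\begin{lem}\label{lem:hadamard}
Every Hausdorff locally convex space has the Hadamard property. So does
$C^\infty(Z,\R^d)$, for every diffeological space $Z$.
\end{lem}

\begin{proof}
Suppose that $h$ is defined on a ball about $0$ and vanishes on $s_1=0$. Put
\[
  g(s)=\int_0^1(\partial_1h)(ts_1,s_2,\dots,s_k)\,dt,
\]
so that $h=s_1g$. For $C^\infty(Z,\R^d)$, we interpret this formula pointwise on $Z$.
It defines a plot, as one checks after composing with each plot of $Z$.

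For a locally convex space $E$, it defines a smooth map into the completion of $E$. We
must check that all derivatives $\partial^\alpha g$ take values in $E$. Where
$s_1\neq0$, this follows from $g=h/s_1$. Where $s_1=0$, we have
$\partial^\alpha g=\partial_1\partial^\alpha h/(\alpha_1+1)$.
\end{proof}

Fillability and the condition on edges in Theorem~\ref{th:A} involve only germs, so
they are local properties of a diffeological space. This proves
Theorem~\ref{th:C}(1).

For mapping spaces we do not use charts. Instead, we use a form of Cartan's
development of paths.

\begin{prop}\label{prop:mapping}
Let $Y$ be a diffeological space and $N$ a finite-dimensional manifold, Hausdorff,
second countable and without boundary. Then $X=C^\infty(Y,N)$ is fillable, and $\rho$
is an isomorphism for $X$ in every degree.
\end{prop}

\begin{proof}
Embed $N$ as a closed submanifold of $\R^d$, and let $\Pi_z$ be the orthogonal
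projection onto $T_zN$. Put $E=C^\infty(Y\times\R,\R^d)$. For $f\in X$, $\gamma\in E$
and $y\in Y$, consider the differential equation on $N$
\[
  \dot z(t)=\Pi_{z(t)}\,\partial_t\gamma(y,t),\qquad z(0)=f(y).
\]
The speed of $z$ is at most $|\partial_t\gamma(y,t)|$ and $N$ is closed, so the
solution exists on $[0,1]$. Define $D(f,\gamma)(y)=z(1)$. Smooth dependence on
parameters shows that $D:X\times E\to X$ is well defined and smooth.

Fix a smooth map $\lambda:\R\to[0,1]$ with $\lambda(0)=0$ and $\lambda(1)=1$. For a
cube $P$ along $q$, define a cube $\hat P$ along the zero plot of $E$ by
\[
  \hat P(v,s)(y,t)=P(v,\lambda(t)s)(y)-q(v)(y).
\]
The path $t\mapsto P(v,\lambda(t)s)(y)$ lies in $N$, so it solves the equation for
$f=q(v)$ and $\gamma=\hat P(v,s)$. Hence $D(q(v),\hat P(v,s))=P(v,s)$.

Given two cubes $P$ and $Q$ along $q$, the cube
$R(v,s,t)=D(q(v),\hat P(v,s)+\hat Q(v,t))$ shows that $X$ is fillable. If $P$ and $P'$
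are cubes at $f$ with the same edges, then $\hat P$ and $\hat P'$ have the same edges.
By Lemma~\ref{lem:hadamard}, Proposition~\ref{prop:hadamard} and~\eqref{eq:rho}, we
have $[\hat P]=[\hat P']$. Applying $D(f,\cdot)_*$ gives $[P]=[P']$. The claim now
follows from Theorem~\ref{th:A}.
\end{proof}

This is Theorem~\ref{th:C}(2), and part (3) follows from Corollary~\ref{cor:quotient}.

\section{Free diffeological vector spaces}\label{se:free}

We now construct spherical cubes whose classes are not zero. They are detected by the
following forms.

\begin{lem}\label{lem:extend}
Let $Y$ be a Hausdorff diffeological space and let $\nu\in\Omega^m(Y)$. There is a
form $\tilde\nu\in\Omega^m(F(Y))$ whose pullback along a plot
$\sum_la_l\delta_{p_l}$ is $\sum_la_l\,p_l^*\nu$.
\end{lem}

\begin{proof}
The formula is compatible with reparametrization, so we need only show that it is well
defined. Suppose that $\sum_la_l\delta_{p_l}=0$ on $U$. The sets $\{p_l=p_{l'}\}$ are
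closed, so the union of their boundaries is nowhere dense. Near a point outside this
union, any two of the $p_l$ are either identical or nowhere equal. There, the sum of
the $a_l$ over each group of identical plots is zero, and so $\sum_la_l\,p_l^*\nu=0$.
By continuity, this holds on all of $U$.
\end{proof}

\begin{ex}
The $2$-cube $h(s,t)=s(\delta_t-\delta_0)$ in $F(\R)$ is spherical. The pullback of
$d(\widetilde{dx})$ along $h$ is $d(s\,dt)=ds\wedge dt$. So for $F(\R)$, in degree
two, $\rho$ is not injective and $\phi$ is not surjective.
\end{ex}

To postpone the failure to degree $m\geq2$, we add plots of low dimension. Give $\R^m$
the diffeology whose plots are the maps which, near each point, are either smooth or
of the form $c\circ f$, where $f$ is a smooth map to an open subset of $\R^{m-1}$ and
$c$ is continuous. Let $Y_m$ be the disjoint union of this space and the discrete
space $\N$, and put $E_m=F(Y_m)$. All plots of $Y_m$ are continuous for the usual
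topology, so $Y_m$ is Hausdorff.

\begin{thm}\label{thm:Em}
For $E_m$, the map $\rho$ is an isomorphism in the degrees $k<m$. In each degree
$k\geq m$, $\rho$ is not injective and $\phi$ is not surjective.
\end{thm}

\begin{proof}
Let $P=\sum_la_l\delta_{p_l}$ be a $k$-cube with $k<m$, and put
$P^0(s)=\sum_la_l(s)\delta_{p_l(0)}$. Every continuous map from a $k$-dimensional
domain to $Y_m$ is a plot, so
\[
  p(b,r)=\sum_lb_l\,\delta_{p_l(r_1^{1/3},\dots,r_k^{1/3})}
\]
is a plot of $E_m$. We have
\begin{equation}\label{eq:freeze}
  P(s)=p(a(s),s_1^3,\dots,s_k^3)\qquad\text{and}\qquad P^0(s)=p(a(s),0),
\end{equation}
where $a=(a_l)_l$. The two inner maps have the same value and derivative at $0$, so
$[P]=[P^0]$.

For small $s$, the equality $p_l(s)=p_{l'}(s)$ implies $p_l(0)=p_{l'}(0)$. Therefore
\begin{equation}\label{eq:zero}
  P(s)=0\quad\Longrightarrow\quad P^0(s)=0 .
\end{equation}
If $P$ is spherical at $0$ and $k\geq2$, it follows that $P^0$ is an ordinary smooth
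map into a finite-dimensional subspace and that it vanishes on the axes. Its
derivative at $0$ is then zero, so $[P]=[P^0]=0$. By Theorem~\ref{th:B}, $\rho$ is an
isomorphism in the degrees less than $m$.

Next we define $\nu\in\Omega^m(Y_m)$. Let $p^*\nu$ be the usual pullback of
$dx_1\wedge\dots\wedge dx_m$ where $p$ is a smooth map to $\R^m$. Let it be zero where
$p$ has the form $c\circ f$ or takes values in $\N$. These rules are consistent. Indeed,
suppose that $p=c\circ f$ is smooth. On the dense open set where $f$ has locally
constant rank, $p$ is constant along the fibres of $f$, and so has rank less than $m$.
The usual pullback thus vanishes on a dense set, and hence everywhere. The rules are
compatible with reparametrization, so $\nu$ is a form.

The cube
\[
  h(s)=\sum_{I\subseteq\{1,\dots,m\}}(-1)^{m-|I|}\,\delta_{s_I}
\]
vanishes on each coordinate hyperplane, since the terms cancel there in pairs. Only the
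term with $I=\{1,\dots,m\}$ contributes to $h^*\tilde\nu$, so
$h^*\tilde\nu=ds_1\wedge\dots\wedge ds_m$. For $j\in\N$, the coefficient $\ell_j$ of
$\delta_j$ is a smooth linear functional on $E_m$. Given $k\geq m$, put
\[
  Q(s,t)=h(s)+\sum_{j=1}^{k-m}t_j\delta_j,\qquad
  \omega=\tilde\nu\wedge d\ell_1\wedge\dots\wedge d\ell_{k-m}.
\]
Then $\omega([Q])=1$, while $\rho[Q]=0$ because the first edge of $Q$ is constant.
\end{proof}

This completes the proof of Theorem~\ref{th:C}.

\begin{rem}\label{rem:elastic}
Write $\widehat TX$ for the colimit of the $TU$ in the category of diffeological
spaces, which is the tangent functor of~\cite{B}. Axiom (E1) says that the colimit of
the $k$-fold fibre products $TU\times_U\dots\times_UTU$ maps isomorphically to the
$k$-fold fibre product of $\widehat TX$ over $X$, for all $k$. The space $E_m$ violates
this for $k=m$. The tuples $h_*(e_1,\dots,e_m)$ and $h_*(0,\dots,0)$ have the same
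image, since the edges of $h$ are constant, but $\tilde\nu$ distinguishes them.

Nevertheless, the smooth map $L:E_m\times E_m\to\widehat TE_m$ that sends $(x,w)$ to
the velocity of $t\mapsto x+tw$ is a diffeomorphism. It is onto by~\eqref{eq:freeze}
with $k=1$, in which we may also replace $a(s)$ by $a(0)+sa'(0)$. For a plot
$P=\sum_la_l\delta_{p_l}$ and a tangent vector $\xi$ at $u$, the formula
\[
  P_*\xi\longmapsto\Big(P(u),\ \sum_l da_l(\xi)\,\delta_{p_l(u)}\Big)
\]
gives a smooth left inverse of $L$. It is well defined by~\eqref{eq:zero}, which holds
in every dimension, applied to the difference of two expressions for $P$.

Hence, for $\fg=\widehat T_0E_m\cong E_m$, the natural map $\fg\to\widehat T_0\fg$ is
an isomorphism. It is announced in~\cite[Section~1.4]{B}, with the proof deferred, that
a diffeological group is elastic whenever this map is an induction. The group $E_m$ is
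a counterexample to that statement.
\end{rem}

\section{The bundle of values of forms}\label{se:i}

In this section we prove Theorem~\ref{th:D}.

\subsection{Groups}

\begin{prop}\label{prop:i-group}
For a diffeological group $G$, the map $i:\Lambda^kG\to(T^kG)^*$ is an isomorphism.
\end{prop}

\begin{proof}
Left translation defines a map $G\times T^kG\to T^kG$. It is smooth, because if $g$ is
a plot of $G$ and $P$ is a cube along $q$, then $g(v)P(v,s)$ is a cube along $gq$. Let
$\alpha:V\to(T^kG)^*$ be a plot over $q$. For $\xi\in T^k_xG$, put
\[
  \omega_v(\xi)=\alpha(v)\big((q(v)x^{-1})_*\xi\big).
\]
This is smooth on $V\times T^kG$, so $v\mapsto\omega_v$ is a plot of $\Omega^k(G)$.
The value of $\omega_v$ at $q(v)$ is $\alpha(v)$. Thus the injection $i$ is a
subduction.
\end{proof}

\subsection{Orbifolds}

As in~\cite{IKZ}, an $n$-dimensional \textbf{orbifold} is a diffeological space $X$ in
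which each point $x$ has an open neighbourhood diffeomorphic to $W/\Gamma$, where
$W\subseteq\R^n$ is an open ball about $0$, $\Gamma$ is a finite subgroup of $O(n)$,
and $x$ corresponds to $0$. We call the resulting map $\pi:W\to X$ a chart centred at
$x$, and $\Gamma$ the isotropy group at $x$. The map $\pi$ is continuous and open.

For $z\in W$, every pointed plot at $\pi(z)$ lifts to a germ at $z$, so
$\pi_*:\Ext^kT_zW\to T^k_{\pi(z)}X$ is onto. We may therefore identify
$\Lambda^k_{\pi(z)}X$ with
\[
  S_z:=\{(\pi^*\omega)(z)\mid\omega\in\Omega^k(X)\}\subseteq\Ext^k(\R^n)^*.
\]
We equip $\Ext^k(\R^n)^*$ with its standard inner product.

\begin{thm}\label{thm:orbifold}
For an orbifold $X$, the map $i:\Lambda^kX\to(T^kX)^*$ is an induction if and only if
$x\mapsto\dim\Lambda^k_xX$ is locally constant.
\end{thm}

\begin{proof}
Given a chart $\pi$ centred at $x$, choose $\omega_1,\dots,\omega_r\in\Omega^k(X)$ such
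that the values at $0$ of the forms $\beta_j=\pi^*\omega_j$ are a basis of $S_0$. The
$\beta_j(z)$ remain linearly independent for $z$ near $0$.

Suppose first that the dimension is locally constant. Let $\alpha:V\to\Lambda^kX$ be a
map such that $i\circ\alpha$ is a plot. We work near a point $v_0$, using a chart
centred at the base point of $\alpha(v_0)$. Then $\alpha$ lies over $\pi\circ f$ for a
smooth map $f$ with $f(v_0)=0$, and is given by covectors $a(v)\in S_{f(v)}$. Pairing
with constant $k$-vector fields along $f$ shows that $a$ is smooth. Near $v_0$, the
$\beta_j(f(v))$ are a basis of $S_{f(v)}$, so $a(v)=\sum_jc_j(v)\beta_j(f(v))$ with
$c_j$ smooth. Thus $\alpha$ lifts to the plot
$v\mapsto(\pi(f(v)),\sum_jc_j(v)\omega_j)$ of $X\times\Omega^k(X)$. So $i$ is an
induction.

Now suppose that the dimension is not constant on any neighbourhood of $x$. For each
$l\geq1$, we can choose $z_l\in W$ with $|z_l|\leq e^{-2l}$ and $\dim S_{z_l}>r$, and a
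unit covector $w_l\in S_{z_l}$ orthogonal to all of the $\beta_j(z_l)$. We join these
points by a smooth curve, in the manner of the special curve lemma of~\cite{KM}. Choose
smooth functions $\psi,\chi:\R\to[0,1]$ such that $\psi$ is supported in $(-1,1)$ and
equals $1$ on $[-\frac12,\frac12]$, while $\chi$ is supported in $(-\frac12,\frac12)$
and $\chi(0)=1$. Put
\[
  \theta_l(t)=4l^2(t-1/l),\qquad
  f(t)=\sum_l\psi(\theta_l(t))\,z_l,\qquad
  a(t)=\sum_le^{-l}\chi(\theta_l(t))\,w_l .
\]
In each sum the terms have disjoint supports, and each derivative of the $l$th term is
bounded by a polynomial in $l$ times $e^{-l}$. So $f$ and $a$ are smooth. Moreover,
$a(t)\in S_{f(t)}$ for all $t$, so $a$ defines a map $\alpha:\R\to\Lambda^kX$ over
$\pi\circ f$.

We claim that $i\circ\alpha$ is a plot. By (B2) and (B3), it suffices to consider
smooth maps $\tau:V\to\R$ and $z:V\to W$ with $\pi\circ z=\pi\circ f\circ\tau$,
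together with a smooth $k$-vector field $\zeta$ along $z$, and to show that
\[
  b(v)=\alpha(\tau(v))\big(\pi_*\zeta(v)\big)
\]
is smooth. On the open set $O_l=\{v:|\theta_l(\tau(v))|<\frac12\}$, the map $z$ takes
values in the finite set $\Gamma z_l$, so it is locally constant. Near a point of $O_l$
we therefore have $z=gz_l$ for some $g\in\Gamma$, and
\[
  b(v)=e^{-l}\,\chi(\theta_l(\tau(v)))\;w_l\big(g^{-1}\zeta(v)\big).
\]
Let $b_l$ be equal to $b$ on $O_l$ and to zero elsewhere. It vanishes outside a closed
subset of $V$ contained in $O_l$, so it is smooth. On a compact subset of $V$, its
derivatives of order $j$ are $O(l^{2j}e^{-l})$ as $l\to\infty$. Hence $b=\sum_lb_l$ is
smooth.

However, $\alpha$ is not a plot. If it were, then near $t=0$ there would be a plot
$t\mapsto\omega_t$ of $\Omega^k(X)$ with $a(t)=(\pi^*\omega_t)(f(t))$. Write
$(\pi^*\omega_t)(0)=\sum_jc_j(t)\beta_j(0)$, with $c_j$ smooth. The function
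\[
  \gamma(t,z)=(\pi^*\omega_t)(z)-\sum_jc_j(t)\beta_j(z)
\]
is smooth and vanishes when $z=0$. So, for large $l$,
\[
  e^{-l}=\langle a(1/l),w_l\rangle=\langle\gamma(1/l,z_l),w_l\rangle
  =O(|z_l|)=O(e^{-2l}),
\]
which is impossible. Thus $i$ is not an induction.
\end{proof}

\begin{cor}\label{cor:hausdorff}
Let $X$ be a Hausdorff orbifold of dimension $n$. Then $i:\Lambda^kX\to(T^kX)^*$ is a
bijection, and it is an induction if and only if every isotropy group acts trivially
on $\Ext^k\R^n$.
\end{cor}

\begin{proof}
Let $\Gamma_z$ be the stabilizer of $z\in W$. An element of $(T^k_{\pi(z)}X)^*$ is
determined by its pullback to $\Ext^kT_zW$, which is $\Gamma_z$-invariant. Conversely,
by multiplying by a bump function and averaging, we see that any $\Gamma_z$-invariant
covector is the value at $z$ of a compactly supported $\Gamma$-invariant form on $W$.
Invariant forms descend to $W/\Gamma$; see~\cite[9.32]{I} or~\cite{KW}. The resulting
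form extends by zero to $X$, since the image of its support is compact and hence
closed. So $i$ is a bijection, and $S_z$ is the space of $\Gamma_z$-invariant
covectors. The points with trivial stabilizer are dense in $W$. Therefore the dimension
is locally constant if and only if it equals $\binom nk$ everywhere, and the claim
follows from Theorem~\ref{thm:orbifold}.
\end{proof}

For example, let $k\geq1$ and let $X$ be the quotient of $\R^k$ by a reflection. In
degree $k$, the map $i$ is a bijection but not an induction. It remains to give a
filtered example.

\begin{ex}
Take two copies of $\R$, with coordinates $x$ and $y$, and glue their open negative
half-lines by $y=x^3$. The result is a non-Hausdorff manifold $L$ of the kind studied
by Haefliger and Reeb~\cite{HR}. For $k\geq1$, the space $X=L\times\R^{k-1}$ is an
orbifold with trivial isotropy groups. It is filtered, since a chart is a terminal
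object in each of the categories in (B1).

Write $dz$ for the volume form on $\R^{k-1}$. A $k$-form on $X$ is a pair of forms
$f(x,z)\,dx\wedge dz$ and $g(y,z)\,dy\wedge dz$ such that $f(x,z)=3x^2g(x^3,z)$ for
$x<0$. This forces $f(0,z)=0$, while $f=3x^2$ and $g=1$ is a solution. So, in the first
chart, the fibre of $\Lambda^kX$ has dimension $0$ where $x=0$ and dimension $1$
elsewhere. By Theorem~\ref{thm:orbifold}, $i$ is not an induction.
\end{ex}

Together with Proposition~\ref{prop:i-group}, Theorem~\ref{thm:orbifold} and
Corollary~\ref{cor:hausdorff}, this proves Theorem~\ref{th:D}.

\end{document}
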